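\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\def\R{{\mathbb R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}
\title[Heat Flow on CD$(K,\infty)$-Spaces]{Heat Flow on CD$(K,\infty)$-Spaces -- Non-Uniqueness and Discontinuity in the Initial Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a CD$(K,\infty)$-space, the gradient flow of the entropy is known to be unique as long as the entropy stays bounded. We show that in general it has no unique or continuous extension to arbitrary initial measures. We construct a compact CD$(K,\infty)$-space, with a smooth norm arbitrarily close to a Hilbert norm, on which continuum many heat flows start in \emph{every} probability measure. For one Dirac mass, the same happens in each non-Euclidean Minkowski space of dimension at least three, equipped with a suitable log-concave measure. In particular, no estimate
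\begin{equation*}
W_2(\mu_t,\nu_t)\le\omega\big(W_2(\mu_0,\nu_0)\big),\qquad \omega(0+)=0,
\end{equation*}
can replace the contraction property of the Riemannian theory.
\end{abstract}

\maketitle

Let $E$ be $\R^k$ or $\ell^2$, with Hilbert norm $|.|$. A \emph{Minkowski norm} on $E$ is a norm $\|.\|$ such that $\frac12\|.\|^2$ is smooth on $E\setminus\{0\}$ and its Hessian $g_v$ satisfies
\begin{equation}\label{ell}
\lambda^{-1}|w|^2\le g_v(w,w)\le\lambda\,|w|^2
\end{equation}
for some $\lambda\ge1$, all $v\ne0$ and all $w$. Our metric measure spaces consist of a compact convex set $X\subset E$, the distance $\|x-y\|$, and a Borel probability measure $m$ with support $X$. We write $\PP(X)$ for the space of probability measures on $X$ with the Wasserstein distance $W_2$, and $F(\mu)=\mathrm{Ent}(\mu|m)\in[0,\infty]$ for the relative entropy.

The condition CD$(K,\infty)$ of \cite{St2}, \cite{LV} asks that any two measures be joined by a $W_2$-geodesic along which $F$ is $K$-convex. We fix $K\ge0$ and use two standard facts. First, the condition holds if $X\subset\R^k$ is a convex body and $m=e^{-W}dx$, where $W$ is lower semicontinuous, finite in the interior of $X$, and $K$-convex along segments w.r.t.\ $\|.\|$. This is because the entropy w.r.t.\ Lebesgue measure is displacement convex, see \cite{Vi}, p.~908, and \cite{Oh1}. Second, the condition is preserved under measured Gromov-Hausdorff convergence \cite{St2}, \cite{LV}.

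Under CD$(0,\infty)$, the descending slope of $F$ is given by
\begin{equation}\label{slope}
|\nabla^-F|(\mu)=\sup_{\nu\ne\mu}\frac{[F(\mu)-F(\nu)]_+}{W_2(\mu,\nu)}.
\end{equation}
It is lower semicontinuous and a strong upper gradient for $F$ (\cite{AGS-book}, Thm.~2.4.9 and Cor.~2.4.10).

\begin{definition*}
\begin{itemize}
\item[(i)] A heat flow is a locally absolutely continuous curve $(\mu_t)_{t>0}$ in $\PP(X)$ such that $F(\mu_t)<\infty$ and
\begin{equation}\label{ede}
F(\mu_t)=F(\mu_s)-\frac12\int_s^t\Big(|\dot\mu_r|^2+|\nabla^-F|^2(\mu_r)\Big)\,dr
\end{equation}
for all $0<s<t$.
\item[(ii)] It starts in $\mu\in\PP(X)$ if $W_2(\mu_t,\mu)\to0$ as $t\to0$.
\end{itemize}
\end{definition*}

Along a heat flow, $-\frac d{dt}F(\mu_t)=|\dot\mu_t|^2=|\nabla^-F|^2(\mu_t)$ for a.e.\ $t$. By a theorem of Gigli \cite{Gi}, if $F(\mu)<\infty$ then exactly one heat flow starting in $\mu$ satisfies \eqref{ede} also for $s=0$. We denote it by $\HH_t\mu$. This theorem says nothing about Dirac masses, and hence nothing about heat kernels. On RCD-spaces, the gap is closed by the estimate $W_2(\HH_t\mu,\HH_t\nu)\le e^{-Kt}W_2(\mu,\nu)$, see \cite{AGSb}. To our knowledge it has remained open whether the curvature bound alone makes the heat flow from an arbitrary measure unique, or makes $\HH_t$ continuous. Both questions have a negative answer.

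\begin{theorem*}
\begin{itemize}
\item[(i)] For each $\lambda>1$ there exist a Minkowski norm on $\ell^2$ satisfying \eqref{ell}, a compact convex set $X\subset\ell^2$ and a measure $m$ such that $(X,\|.\|,m)$ satisfies CD$(K,\infty)$ and continuum many heat flows start in every $\mu\in\PP(X)$.
\item[(ii)] Let $\|.\|$ be any Minkowski norm on $\R^k$, $k\ge3$, which is not induced by an inner product. Then there exist a convex body $X\ni0$ and a log-concave measure $m$ such that $(X,\|.\|,m)$ satisfies CD$(K,\infty)$ and continuum many heat flows start in $\delta_0$.
\end{itemize}
\end{theorem*}

In (i) one may even take $\mu=m$. This does not contradict Gigli's theorem: along all but at most one of the flows, the entropy tends to $\infty$ as $t\to0$.

\begin{corollary}\label{cor1}
On the space in (i) there are arbitrarily small $t>0$, and $c=c(t)>0$, such that every $\mu\in\PP(X)$ is the limit of two sequences $\nu^N,\tilde\nu^N$ of finite entropy with
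$$\liminf_{N\to\infty}W_2(\HH_t\nu^N,\HH_t\tilde\nu^N)\ge c.$$
On the space in (ii) the same holds for $\mu=\delta_0$. Thus in both cases $\HH_t$ has no modulus of continuity, and in the first case it is nowhere continuous.
\end{corollary}

This will be proven together with the Theorem.

\begin{corollary}
For a Minkowski norm on $\R^k$, $k\ge3$, the following are equivalent:
\begin{itemize}
\item[(i)] the norm is induced by an inner product;
\item[(ii)] for every log-concave $m$ on a convex body, at most one heat flow starts in each measure;
\item[(iii)] for every such $m$ and every $t>0$, the map $\HH_t$ is uniformly continuous on $\{F<\infty\}$.
\end{itemize}
\end{corollary}

\begin{proof}
Under (i) the space is RCD$(0,\infty)$. The contraction estimate gives (iii), and applying it on $[s,t]$ with $s\to0$ gives (ii). The converse implications follow from part (ii) of the Theorem and from Corollary \ref{cor1}.
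\end{proof}

\begin{remark*}
The closest earlier result is due to Ohta and Sturm \cite{OS2}. Answering a question from \cite{Gi}, they showed that the heat flow on a non-Euclidean Minkowski space satisfies no bound $W_2(\mu_t,\nu_t)\le e^{Ct}W_2(\mu_0,\nu_0)$. This leaves room for uniqueness and for weaker estimates. The search for such estimates is posed as an open problem for convex functions by Ohta and Zhao \cite{OZ}, with the heat flow as a main motivation, and by Ohta \cite{Oh2}. The restriction to finite entropy in the absence of contraction is pointed out in \cite{GM}. Corollary \ref{cor1} excludes every estimate of this kind for the heat flow under CD$(K,\infty)$.

Our method comes from Sturm's construction of gradient flows on RCD-spaces \cite{St3}. If $m$ is replaced by $e^{-nV}m$ with $V$ convex, then the entropy divided by $n$ becomes $\frac1n\mathrm{Ent}(\mu|m)+\int V d\mu$. For large $n$ the time-rescaled heat flow ceases to diffuse and transports mass along the gradient flow of $V$. In \cite{St3} there is one potential, and the limit is controlled by the evolution variational inequality. We put infinitely many potentials, acting on different time scales, into a single measure. Since that inequality is not available, we bound the length of the flow by lower estimates for the slope, in the manner of {\L}ojasiewicz.

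The Appendix shows that the measure in part (ii) cannot satisfy CD$(K,N)$ with $N<\infty$. We do not decide the case $k=2$, nor that of general CD$(K,N)$-spaces.
\end{remark*}

\medskip

The proof uses an increasing sequence of convex sets $X_i\subset X$ and has three parts.
\begin{itemize}
\item Suppose that, on $X_i$, the functional $F/n_i$ is close to $\int V_i\,d\mu$ with $V_i=\frac12\dist(.,X_{i-1})^2$ and $n_i$ large. Then during a short time interval the heat flow acts like the nearest point map onto $X_{i-1}$ (Lemma 1).
\item Consequently, every convergent backward orbit of these maps is shadowed by a heat flow, and different orbits give different flows (Lemma 2).
\item For non-Hilbertian norms, compositions of nearest point maps can expand without bound, so that different backward orbits can have the same limit (Lemmas 3--5).
\end{itemize}

We first fix the notation. Let $J$ be the differential of $\frac12\|.\|^2$. A point $x$ has a unique nearest point $Px$ in a compact convex set $Y$, and $\langle J(x-Px),y-Px\rangle\le0$ for all $y\in Y$. Together with \eqref{ell} this gives
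\begin{equation}\label{proj}
\|x-y\|^2\ge\|x-Px\|^2+\lambda^{-2}\|y-Px\|^2\qquad(y\in Y).
\end{equation}
For $v=x-Px$ and $v'=x'-Px'$ it also gives $\langle Jv-Jv',v-v'\rangle\le\langle Jv-Jv',x-x'\rangle$, whence $|v-v'|\le\lambda^2|x-x'|$. Thus $P$ is Lipschitz w.r.t.\ $\|.\|$, with a constant $M\ge1$ depending only on $\lambda$.

Let $X_0\subset X_1\subset\ldots\subset X$ be compact convex sets with nearest point maps $P_i$. A \emph{backward orbit} is a sequence $\sigma_i\in\PP(X_i)$, $i\ge0$, with $\sigma_{i-1}=(P_{i-1})_*\sigma_i$. With $\kappa=\max\{1,2\lambda K\}$ put
$$n_i=\kappa\,e^{i^3},\qquad \eps_i=\sqrt{n_{i-1}/n_i},\qquad T_i=\eps_{i+1}/n_i.$$
Then $\eps_{i+1}/\eps_i=e^{-3i}$ and $T_i\searrow0$. For $\mu\in\PP(X)$ and $i\ge1$ put
$$a_i(\mu)=\sqrt{2F(\mu)/n_i},\qquad d_i(\mu)=\Big(\int\dist(x,X_{i-1})^2\,d\mu(x)\Big)^{1/2}.$$
Note that $d_i(\mu)=W_2(\mu,(P_{i-1})_*\mu)$ is the distance from $\mu$ to $\PP(X_{i-1})$. In particular, $d_i$ is $1$-Lipschitz.

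We call $m$ \emph{adapted} to $(X_i)$ if there is $\Lambda\ge1$ such that for all $i\ge1$:
\begin{itemize}
\item[(A1)] $d_i(\mu)\le(1+\Lambda\eps_{i+1})\,a_i(\mu)+\Lambda\eps_i$ for all $\mu\in\PP(X)$;
\item[(A2)] for each $\mu\in\PP(X_i)$ there is $\nu\in\PP(X)$ with $W_2(\mu,\nu)\le\Lambda\eps_i$ and $a_i(\nu)\le d_i(\mu)+\Lambda\eps_i$.
\end{itemize}
Below, $C$ denotes constants which may depend on the space but not on $i$, nor on the measures and flows under consideration.

\begin{lemma}\label{phase}
Assume that $m$ is adapted and that CD$(0,\infty)$ holds. Put $B=\max\{300\Lambda,\ \mathrm{diam}X+\Lambda\}$. There is $i_0$ such that for $i>i_0$ and each $\bar\mu$ with $a_i(\bar\mu)\le B$, the flow $\mu_t=\HH_{t-T_i}\bar\mu$ satisfies $a_{i-1}(\mu_{T_{i-1}})\le B$ and
\begin{align}
\int_{T_i}^{T_{i-1}}|\dot\mu_t|\,dt&\le d_i(\bar\mu)+C\eps_i^{1/2},\label{length}\\
W_2\big(\mu_{T_{i-1}},(P_{i-1})_*\bar\mu\big)&\le C\eps_i^{1/4}.\label{step}
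\end{align}
\end{lemma}

\begin{proof}
{\bf (i)} Put $\eta=3\Lambda\eps_i$. Consider any $\mu$ with $a:=a_i(\mu)\le B$, and write $d=d_i(\mu)$. Since $a_{i+1}=\eps_{i+1}a_i$ and $\eps_{i+1}/\eps_i\to0$, condition (A1) yields for large $i$
\begin{equation}\label{da}
d\le a+\eta,\qquad d_{i+1}(\mu)\le\eps_i.
\end{equation}
We claim that for each $b\ge0$ there is $\nu$ with
\begin{equation}\label{comp}
W_2(\mu,\nu)\le(d-b)_++\eta,\qquad a_i(\nu)\le b+\eta.
\end{equation}
Indeed, $\mu'=(P_i)_*\mu$ lies within $\eps_i$ of $\mu$, so $d':=d_i(\mu')\le d+\eps_i$. Choose $s\in[0,1]$ with $sd'=(d'-b)_+$, and let $\mu''$ be the image of $\mu'$ under $x\mapsto(1-s)x+sP_{i-1}x$. Then $\mu''\in\PP(X_i)$, $W_2(\mu',\mu'')\le(d'-b)_+$ and $d_i(\mu'')\le b$. Now apply (A2) to $\mu''$.

{\bf (ii)} Assume in addition that $a\ge100\eta$. Put $h=\sqrt{a\eta}$, so that $10\eta\le h\le a/10$, and put $q=|\nabla^-F|(\mu)/(n_ia)$. Inserting \eqref{comp} with $b=a-h$ into \eqref{slope} gives
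$$q\ge\frac{a^2-(a-h+\eta)^2}{2a\,[(d-a+h)_++\eta]}\ge\frac{(h-\eta)\,(1-\frac h{2a})}{(d-a+h)_++\eta}.$$
By \eqref{da} the last denominator is at most $h+2\eta$. Hence $q\ge1-4\sqrt{\eta/a}\ge\frac35$ and
\begin{equation}\label{q1}
1/q\le1+8\sqrt{\eta/a}.
\end{equation}
If $a\ge d+h$, the denominator equals $\eta$ and we obtain the better bound
\begin{equation}\label{q2}
1/q\le2\sqrt{\eta/a}.
\end{equation}

{\bf (iii)} Now evaluate $a,d,q$ along $\mu_t$. Let $t_*$ be the first time $t\ge T_i$ at which $a\le B\eps_i$. Since $B\eps_i\ge100\eta$, step (ii) applies on $[T_i,t_*)$. There we have, for a.e.\ $t$,
$$|\dot\mu_t|=-\dot a/q,\qquad -\tfrac d{dt}F(\mu_t)=(n_iaq)^2\ge\tfrac12n_iF(\mu_t).$$
The second relation shows that $t_*-T_i\le4\log(1/\eps_i)/n_i$. As $T_{i-1}-T_i=(1/\eps_i-\eps_{i+1})/n_i$, we get $t_*<T_{i-1}$ for large $i$. Therefore $a_i(\mu_{T_{i-1}})\le B\eps_i$, which means $a_{i-1}(\mu_{T_{i-1}})\le B$.

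Let $t_1$ be the first time in $[T_i,t_*]$ at which $a\le d+\sqrt{a\eta}$, and let $t_1=t_*$ if there is none. By \eqref{q2}, the length of the flow on $[T_i,t_1]$ is at most $\int_0^B2\sqrt{\eta/a}\,da=4\sqrt{B\eta}$. If $t_1<t_*$, it follows that
$$a(t_1)\le d(t_1)+\sqrt{B\eta}\le d_i(\bar\mu)+5\sqrt{B\eta},$$
and by \eqref{q1} the length on $[t_1,t_*]$ is at most $a(t_1)+16\sqrt{B\eta}$. Finally, by the Cauchy-Schwarz inequality, the length on $[t_*,T_{i-1}]$ is at most
$$\sqrt{T_{i-1}F(\mu_{t_*})}\le B\sqrt{T_{i-1}n_{i-1}}=B\eps_i^{1/2}.$$
This proves \eqref{length}.

{\bf (iv)} Put $\hat\mu=(P_{i-1})_*\mu_{T_{i-1}}$. By \eqref{da}, $W_2(\hat\mu,\mu_{T_{i-1}})\le B\eps_i+\eta$. Thus $W_2(\bar\mu,\hat\mu)\le d_i(\bar\mu)+C\eps_i^{1/2}$ by \eqref{length}. Integrating \eqref{proj} against an optimal coupling of $\bar\mu$ and $\hat\mu$ yields
$$\lambda^{-2}\,W_2^2\big((P_{i-1})_*\bar\mu,\hat\mu\big)\le W_2^2(\bar\mu,\hat\mu)-d_i(\bar\mu)^2\le C\eps_i^{1/2},$$
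and \eqref{step} follows.
\end{proof}

\begin{lemma}\label{shadow}
Under the assumptions of Lemma \ref{phase}, let $(\sigma_i)$ be a backward orbit which converges to $\mu\in\PP(X)$. Then there exist a heat flow $(\mu_t)$ starting in $\mu$ and measures $\nu^N\to\mu$ of finite entropy such that for all $i>i_0$
\begin{equation}\label{sh}
W_2(\mu_{T_i},\sigma_i)\le C\eps_i^{1/4},\qquad\limsup_{N\to\infty}W_2(\HH_{T_i}\nu^N,\sigma_i)\le C\eps_i^{1/4}.
\end{equation}
Different backward orbits yield different heat flows.
\end{lemma}

\begin{proof}
{\bf (i)} For $N>i_0$, apply (A2) to $\sigma_N$ to get $\nu^N$ with $W_2(\nu^N,\sigma_N)\le\Lambda\eps_N$ and $a_N(\nu^N)\le B$. Put $\mu^N_t=\HH_{t-T_N}\nu^N$ for $t\ge T_N$. By downward induction, $a_i(\mu^N_{T_i})\le B$, so Lemma \ref{phase} applies on each interval $[T_i,T_{i-1}]$ with $i_0<i\le N$.

By \eqref{step}, the errors $\rho_i=W_2(\mu^N_{T_i},\sigma_i)$ satisfy $\rho_{i-1}\le M\rho_i+C\eps_i^{1/4}$. Hence
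$$\rho_i\le C\sum_{j\ge i}M^{j-i}\eps_j^{1/4}\le C\eps_i^{1/4}.$$
Since $d_i(\sigma_i)=W_2(\sigma_i,\sigma_{i-1})$, estimate \eqref{length} then gives
\begin{equation}\label{between}
W_2(\mu^N_t,\sigma_i)\le W_2(\sigma_i,\sigma_{i-1})+C\eps_i^{1/4}\qquad(T_i\le t\le T_{i-1}).
\end{equation}

{\bf (ii)} On $[T_i,\infty)$ we have $F(\mu^N_t)\le B^2n_i/2$ for all $N\ge i$. So the curves are uniformly $\frac12$-H\"older continuous there, and a subsequence converges locally uniformly on $(0,\infty)$ to a curve $(\mu_t)$ of finite entropy. Both bounds in \eqref{sh} follow, the second because $\HH_{T_i}\nu^N=\mu^N_{T_i+T_N}$. Estimate \eqref{between} passes to the limit and shows that $\mu_t\to\mu$ as $t\to0$.

{\bf (iii)} We check \eqref{ede} by the usual stability argument, cf.\ \cite{Gi}. By Fatou's lemma, for a.e.\ $s>0$ the slopes $|\nabla^-F|(\mu^N_s)$ are bounded along a further subsequence, which may depend on $s$. Along it, \eqref{slope} gives $\limsup F(\mu^N_s)\le F(\mu_s)$. Lower semicontinuity of the entropy, the slope and the action now yields ``$\le$'' in \eqref{ede} for these $s$ and all $t>s$. As the slope is a strong upper gradient, $t\mapsto F(\mu_t)$ is locally absolutely continuous and ``$\ge$'' holds as well. By continuity, \eqref{ede} holds for all $0<s<t$.

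{\bf (iv)} If two backward orbits differ at the index $j$, then
\begin{equation}\label{sep}
W_2(\sigma_i,\tilde\sigma_i)\ge M^{j-i}\,W_2(\sigma_j,\tilde\sigma_j)\qquad(i\ge j).
\end{equation}
Since $\eps_i$ decays faster than any geometric sequence, \eqref{sh} shows that the two flows differ at time $T_i$ for all large $i$.
\end{proof}

\begin{lemma}\label{cube}
For each $\lambda>1$ there exist a Minkowski norm on $\ell^2$ satisfying \eqref{ell}, sets $X_i\subset X$ and an adapted measure $m$ such that CD$(K,\infty)$ holds and every $\mu\in\PP(X)$ is the limit of continuum many backward orbits.
\end{lemma}

\begin{proof}
{\bf (i)} We begin with the norm. Let $L\ge100$ be an integer, $\beta=4/L$ and $I_j=\{l\ge1:\ j-L\le l<j\}$. Fix a smooth function $\chi$ with $\chi=0$ on $[0,\frac35]$ and $\chi=1$ on $[\frac7{10},1]$. For $v\ne0$ put
$$\|v\|^2=|v|^2+2\beta\sum_{j\ge1}\chi\Big(\frac{v_j^2}{|v|^2}\Big)\,v_j\sum_{l\in I_j}v_l.$$
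Near any $v\ne0$, at most one term of the outer sum is nonzero. Each term is $2$-homogeneous, and the linear form $\sum_{l\in I_j}v_l$ has norm at most $\sqrt L$. Thus the Hessian of $\frac12\|.\|^2$ differs from the identity by at most $c_0\beta\sqrt L=4c_0/\sqrt L$, where $c_0$ depends only on $\chi$. Fix $L$ so large that \eqref{ell} holds. Then $\|.\|^2$ is even, $2$-homogeneous and strictly convex, so $\|.\|$ is a Minkowski norm.

{\bf (ii)} Put $r_j=2^{-j/L}$ and
$$X=\prod_{j\ge1}[-r_j,r_j],\qquad X_i=\{x\in X:\ x_j=0\text{ for all }j>i\}.$$
Let $\pi_i:X\to X_i$ be the coordinate projection and $\cl_l:\R\to[-r_l,r_l]$ the nearest point map. We claim that for $x\in X_j$ the point $y=P_{j-1}x$ is given by
\begin{equation}\label{push}
y_l=\cl_l(x_l+\beta x_j)\ \ (l\in I_j),\qquad y_l=x_l\ \ (l<j-L),\qquad y_l=0\ \ (l\ge j).
\end{equation}
We may assume $x_j\ne0$. With $\alpha_j=1-\beta^2\,\#I_j\in[\frac12,1]$, consider the quadratic form
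$$Q(v)=|v|^2+2\beta v_j\sum_{l\in I_j}v_l=\alpha_jv_j^2+\sum_{l\in I_j}(v_l+\beta v_j)^2+\sum_{l\notin I_j\cup\{j\}}v_l^2.$$
The point $y$ in \eqref{push} minimizes $Q(x-.)$ over $X_{j-1}$. For $v=x-y$ we have $|v|^2\le(1+16/L)\,v_j^2$, so $Q=\|.\|^2$ near $v$. Hence $y$ is a local, and by convexity a global, minimizer of $\|x-.\|$ over $X_{j-1}$. This proves the claim.

It also shows that for $x\in X$
$$U_j(x):=\dist(\pi_jx,X_{j-1})^2=\alpha_jx_j^2+D_j(x),\quad D_j(x)=\sum_{l\in I_j}\dist\big(x_l+\beta x_j,[-r_l,r_l]\big)^2.$$
The functions $D_j$ are convex and satisfy
\begin{equation}\label{Dj}
0\le D_j(x)\le x_j^2\sum_{l\in I_j}1_{\{|x_l|>r_l/2\}}.
\end{equation}

{\bf (iii)} Next we find the backward orbits. Define $\Phi_i^\pm:X\to X_i$ by
$$\Phi_i^\pm(x)_l=\cl_l\Big(x_l\pm\beta\sum_{j=i+1}^{l+L}r_j\Big)\qquad(l\le i),$$
where empty sums are zero. Since $\beta\sum_{j=i+1}^{i+L}r_j\ge2r_i$, we have $\Phi_i^\pm(x)_i=\pm r_i$ for \emph{every} $x\in X$. Therefore \eqref{push} yields $P_{i-1}\circ\Phi_i^\pm=\Phi_{i-1}^\pm$. Moreover, $\Phi_i^\pm$ does not change the first $i-L$ coordinates, so it converges uniformly to the identity. Thus for each $\mu\in\PP(X)$ and $p\in[0,1]$
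\begin{equation}\label{orbit}
\sigma_i^p=p\,(\Phi_i^+)_*\mu+(1-p)\,(\Phi_i^-)_*\mu
\end{equation}
is a backward orbit converging to $\mu$. These orbits are distinct, because $\sigma_i^p(x_i=r_i)=p$.

{\bf (iv)} We turn to the measure. Let $\gamma_j=z_j^{-1}e^{-n_j\alpha_js^2/2}ds$ be normalized on $[-r_j,r_j]$, and let $\gamma=\bigotimes_j\gamma_j$. We have
$$\frac1{C\sqrt{n_j}}\le z_j\le2r_j,\qquad\int s^2d\gamma_j\le\frac2{n_j},\qquad\gamma_j(|s|>r_j/2)\le\frac8{n_jr_j^2}.$$
If $i\ge0$ and $\nu$ is a product measure on $X$ whose factors for $j>i$ are the $\gamma_j$, then \eqref{Dj} implies
\begin{equation}\label{tail}
\sum_{j>i}n_j\int D_j\,d\nu\le2L^2+2L\sum_{l}\frac8{n_lr_l^2}\le C.
\end{equation}
In particular, $\sum_jn_jD_j<\infty$ $\gamma$-a.e. Hence
$$m=Z^{-1}\exp\Big(-\frac12\sum_{j\ge1}n_jD_j\Big)\,\gamma$$
is a probability measure with support $X$ for a suitable $Z\in(0,1]$.

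By dominated convergence, $m$ is the weak limit of the probability measures on $X_N$ with Lebesgue density proportional to $\exp(-\frac12\sum_{j\le N}n_jU_j)$. The potential $\frac12\sum_{j\le N}n_jU_j$ is $\frac\kappa2$-convex w.r.t.\ $|.|$, hence $K$-convex w.r.t.\ $\|.\|$. As $X_N\to X$ in the Hausdorff distance, $(X,\|.\|,m)$ satisfies CD$(K,\infty)$.

{\bf (v)} To prove (A1), observe that $\int e^{n_jU_j/2}dm\le2r_j/(Zz_j)\le C\sqrt{n_j}$. The entropy inequality $\int\varphi\,d\mu\le F(\mu)+\log\int e^\varphi dm$ and the bound $\log n_j\le Cn_{j-1}$ give
$$\Big(\int U_j\,d\mu\Big)^{1/2}\le a_j(\mu)+C\eps_j.$$
Moreover,
$$\dist(x,X_{i-1})\le\sqrt{U_i(x)}+\|x-\pi_ix\|\le\sqrt{U_i(x)}+C\sum_{j>i}\sqrt{U_j(x)}.$$
Since $\sum_{j>i}a_j(\mu)\le C\eps_{i+1}a_i(\mu)$ and $\sum_{j\ge i}\eps_j\le C\eps_i$, condition (A1) follows.

To prove (A2), put $\theta=1/n_i$. For $x\in X_i$ let $\nu_x$ be the product of the uniform distribution on the box $(1-\theta)x+\theta X_i$ with the measures $\gamma_j$, $j>i$. Using $z_j\le2r_j$, $Z\le1$, \eqref{tail} and the convexity of $U_i$, we find
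$$F(\nu_x)\le i\log n_i+\frac12\sum_{j\le i}n_j\int U_j\,d\nu_x+C\le\frac{n_i}2\,U_i(x)+Cn_{i-1}.$$
Given $\mu\in\PP(X_i)$, put $\nu=\int\nu_x\,d\mu(x)$. As $F$ is convex under mixtures, $a_i(\nu)\le d_i(\mu)+C\eps_i$. Finally, $W_2(\mu,\nu)\le C\theta+C(\sum_{j>i}1/n_j)^{1/2}\le C\eps_i$.
\end{proof}

\begin{lemma}\label{finite}
Let $X_0\subset X_1\subset\ldots$ be convex bodies in a Minkowski space $\R^k$ with bounded union, and let $X$ be the closure of this union. Then $X$ carries an adapted log-concave measure $m$ which satisfies CD$(K,\infty)$.
\end{lemma}

\begin{proof}
Let $m=Z^{-1}e^{-W}dx$ on $X$ with
$$W(x)=\frac\kappa2|x|^2+\frac12\sum_{j\ge1}n_j\,\dist(x,X_{j-1})^2.$$
Each interior point of $X$ lies in some $X_i$, so $W$ is finite in the interior of $X$. It is lower semicontinuous and $K$-convex, which gives CD$(K,\infty)$.

We have $\int\exp\big(\frac{n_i}2\dist(x,X_{i-1})^2\big)dm\le C$, and the entropy inequality yields (A1). For (A2), put $\theta=1/n_i$ and, for $x\in X_i$, let $\nu_x$ be the uniform distribution on $(1-\theta)x+\theta X_0\subset X_i$. The terms of $W$ with $j>i$ vanish on $X_i$. Hence
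$$F(\nu_x)\le k\log n_i+\frac{n_i}2\dist(x,X_{i-1})^2+Cn_{i-1},$$
and we conclude as in the previous proof.
\end{proof}

\begin{lemma}\label{holo}
Let $\|.\|$ be a Minkowski norm on $\R^k$, $k\ge3$, which is not induced by an inner product. Then there are convex bodies $X_0\subset X_1\subset\ldots$ with bounded union which admit continuum many backward orbits converging to $\delta_0$.
\end{lemma}

\begin{proof}
{\bf (i)} The parallelogram law fails on some three-dimensional subspace $E_0$. Let $S$ be its unit sphere and let $A_u$ be the third derivative of $\frac12\|.\|^2|_{E_0}$ at $u$. By homogeneity, $A_u(u,.,.)=0$. Since the norm on $E_0$ is not Euclidean, there is $o\in S$ such that $A_o$ does not vanish on $T_oS$. Choose an open disc $U\subset S$ around $o$ such that
\begin{equation}\label{cap}
\langle Ju,u'\rangle\ge1/2\qquad(u,u'\in U).
\end{equation}
For $u\in S$ let $\Pi_uv=v-\langle Ju,v\rangle u$ be the projection of $E_0$ onto $T_uS$ along $u$.

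Consider the centro-affine connection on $U$, cf.\ \cite{NS}:
$$\nabla_YZ=\Pi_u(D_YZ)=D_YZ+g_u(Y,Z)\,u.$$
Since $g_u(u,.)$ vanishes on $T_uS$, differentiation gives
$$(\nabla_Yg)(Z,Z')=A_u(Y,Z,Z'),\qquad R(Y,Y')Z=g_u(Y',Z)\,Y-g_u(Y,Z)\,Y'.$$
Thus the curvature at $u$ spans the Lie algebra $\mathfrak{so}(g_u)$ of the plane $T_uS$. By the Ambrose-Singer theorem \cite{AS}, the holonomy algebra at $o$ contains $\mathfrak{so}(\tau^*g_u)$ for each parallel transport $\tau:T_oS\to T_uS$ along a path in $U$.

{\bf (ii)} Suppose that all the forms $\tau^*g_u$ were multiples of $g_o$. Then $A_o(Y,Z,Z')=\omega(Y)g_o(Z,Z')$ on $T_oS$ for some linear form $\omega$. By symmetry, $\omega(Y)g_o(Z,Z)=\omega(Z)g_o(Y,Z)$. Choosing $Z\ne0$ orthogonal to $Y$ gives $\omega=0$, which contradicts the choice of $o$.

So the holonomy algebra contains two linearly independent traceless endomorphisms of $T_oS$. The determinant has signature $(+,-,-)$ on $\mathfrak{sl}_2(\R)$, so some linear combination of them has negative determinant. Its exponential is the parallel transport around a loop in $U$, and has eigenvalues $e^{\pm c}$ with $c>0$.

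Parallel transport solves $\dot Z=-g_u(\dot u,Z)u$. It is therefore the limit of the products of the maps $\Pi_u$ over finer and finer subdivisions of the loop. Hence there are $u_1=o,u_2,\ldots,u_p\in U$, a vector $w\in T_oS\setminus\{0\}$ and $\rho>1$ with
$$\Pi_{u_1}\Pi_{u_2}\cdots\Pi_{u_p}w=\rho\,w.$$
Extend $(u_i)$ periodically, and define $(w_i)_{i\ge0}$ by $w_{jp}=\rho^{-j}w$ and $w_{i-1}=\Pi_{u_i}w_i$. This sequence decays exponentially. After rescaling $w$ we have $\|w_i\|<i^{-2}$ for all $i\ge1$.

{\bf (iii)} For $s\in[0,1]$ and $i\ge0$ put
$$x_i^s=\sum_{j>i}j^{-2}u_j+s\,w_i,\qquad H_i=\{z\in\R^k:\ \langle Ju_{i+1},z-x_i^0\rangle\ge0\}.$$
Then $x^s_{i-1}-x_i^s=(i^{-2}-s\langle Ju_i,w_i\rangle)\,u_i$ is a positive multiple of $u_i$. Moreover, $x_i^s\in\partial H_i$ because $\langle Ju_{i+1},w_i\rangle=0$. By \eqref{cap} it follows that $x_i^s\in H_l$ for all $l\ge i$, and that each $H_l$ contains the ball of radius $\frac12$ around $x_0^0+u_1$.

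Let $X_i$ be the intersection of $\bigcap_{l\ge i}H_l$ with the closed ball of radius $10$ around $0$. These sets form an increasing sequence of convex bodies, and $x_i^s\in X_i$. For $z\in X_{i-1}\subset H_{i-1}$ we have
$$\|z-x_i^s\|\ge\langle Ju_i,z-x_i^s\rangle\ge\langle Ju_i,x_{i-1}^s-x_i^s\rangle=\|x_{i-1}^s-x_i^s\|.$$
Hence $P_{i-1}x_i^s=x_{i-1}^s$. The Dirac masses in the points $x_i^s$ thus form a backward orbit converging to $\delta_0$. These orbits are distinct since $w_0\ne0$.
\end{proof}

\begin{proof}[Proof of the Theorem and of Corollary \ref{cor1}]
Part (i) of the Theorem follows from Lemmas \ref{shadow} and \ref{cube}, and part (ii) from Lemmas \ref{shadow}, \ref{finite} and \ref{holo}.

For the Corollary, take $t=T_i$ with $i$ large and apply the second bound in \eqref{sh} to two different orbits. In case (i), the orbits \eqref{orbit} satisfy $W_2(\sigma_i^0,\sigma_i^1)\ge2r_i/\sqrt\lambda$ for every $\mu$. In case (ii), use \eqref{sep}. In both cases the distance exceeds $2C\eps_i^{1/4}$ for all large $i$.
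\end{proof}

\section*{Appendix}

In finite-dimensional Minkowski spaces, an upper bound for the synthetic dimension restores uniqueness. The proof applies the theory of De Giorgi, Nash and Moser to the difference of two solutions. This theory was used for a single solution in \cite{OS1}.

\begin{proposition*}
Let $X$ be a convex body in a Minkowski space $\R^k$ and let $m$ be a log-concave measure on $X$ which satisfies CD$(K,N)$ for some $N<\infty$. Then there are $C$ and $\alpha\in(0,1]$ such that heat flows starting in $\mu_0$ and $\nu_0$ satisfy
$$\|\mu_t-\nu_t\|_{TV}\le C\,\big(W_2(\mu_0,\nu_0)/\sqrt t\,\big)^\alpha\qquad(0<t\le1).$$
\end{proposition*}

\begin{proof}
The measure $m$ is doubling \cite{St2} and supports a Poincar\'e inequality \cite{Ra}. Both properties persist if $\|.\|$ is replaced by $|.|$. The Cheeger energy is $\frac12\int\|Df\|_*^2\,dm$, defined on the domain of the Dirichlet form $\int|Df|^2dm$.

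First let $\mu_t=\HH_t\mu_0=f_tm$ and $\nu_t=\HH_t\nu_0=h_tm$ with $f_0,h_0$ bounded. By \cite{AGSa}, Thm.~9.3, the densities are $L^2$-gradient flows of the Cheeger energy, that is, weak solutions of $\partial_tf=\mathrm{div}_m(J^{-1}Df)$. Hence $w=f-h$ solves
$$\partial_tw=\mathrm{div}_m(G\,Dw),\qquad G=\int_0^1D(J^{-1})(Dh+s\,Dw)\,ds,$$
where we put $G=\mathrm{id}$ on $\{Dw=0\}$. The matrix $G$ is symmetric with eigenvalues in $[\lambda^{-1},\lambda]$.

Given a Borel function $\varphi$ with $|\varphi|\le1$, let $(\varphi_s)_{0\le s\le t}$ solve the adjoint backward equation with $\varphi_t=\varphi$. Then $|\varphi_s|\le1$ and $\int\varphi\,w_t\,dm=\int\varphi_0w_0\,dm$. Under doubling and Poincar\'e inequalities, bounded solutions of such uniformly parabolic equations obey the H\"older estimate of \cite{St1}:
$$|\varphi_0(x)-\varphi_0(y)|\le C\big(\|x-y\|/\sqrt t\,\big)^\alpha.$$
Integration against an optimal coupling of $\mu_0$ and $\nu_0$ gives the claim in this case.

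A measure of finite entropy is the limit of measures with bounded densities and converging entropies, and then the flows $\HH_t$ converge \cite{Gi}. So the estimate holds for $\HH_t$ on $\{F<\infty\}$. For arbitrary heat flows, apply it on $[s,t]$ and let $s\to0$.
\end{proof}

\end{document}
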